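\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\X}{\mathbb{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A short pathwise proof of the continuous time limit\\ of Ensemble Square Root Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lange and Stannat that Ensemble Square Root Filters with deterministic model perturbations converge to the Ensemble Kalman-Bucy Filter as the step size $h$ tends to zero. Once the ensemble mean is multiplied by the inverse ensemble covariance, the observations enter both filters through the same additive term, which drops out of the error. What remains is Euler's method for an ordinary differential equation. This yields a pathwise error bound and the mean-square rate $h$, uniformly on the time grid and, after interpolation, uniformly in time. The pathwise bound extends to Lipschitz-continuous models. We also show that the original statement needs two corrections: the uniform mean-square error of the piecewise constant extension has exact order $h\log(1/h)$, and a condition on the initial covariances, implicit in the original proof, can be weakened but not omitted.
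\end{abstract}

\section{Introduction.}\label{intro}
Let a signal in $\mathbb{R}^d$ and its observation in $\mathbb{R}^p$ be given by
\begin{align}
\dd X_t^{\rm ref}&=f(X_t^{\rm ref})\,\dd t+Q^{\frac12}\dd W_t,\label{signal}\\
\dd Y_t&=GX_t^{\rm ref}\,\dd t+C^{\frac12}\dd V_t,\qquad Y_0=0.\label{obs}
\end{align}
Here $f$ is Lipschitz-continuous, $Q$ and $C$ are positive definite, $W$ and $V$ are independent Brownian motions, and $\sup_{t\le T}\EE\|X_t^{\rm ref}\|^2<\infty$.

Ensemble Square Root Filters (ESRF, see \cite{tippett}) estimate the signal from the increments $\Delta Y_k=Y_{t_k}-Y_{t_{k-1}}$, $t_k=kh$, by means of $M$ particles. A forecast step moves the particles along the model. An update step then transforms them so that their mean and covariance obey the Kalman equations
\begin{equation}\label{kalman}
\begin{gathered}
\bar x_k^a=\bar x_k^f+K_k(\Delta Y_k-hG\bar x_k^f),\qquad P_k^a=(\Id-hK_kG)P_k^f,\\
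K_k=P_k^fG^T(C+hGP_k^fG^T)^{-1}.
\end{gathered}
\end{equation}
The counterpart in continuous time is the Ensemble Kalman-Bucy Filter (cf.\ \cite{bergemann}, \cite{dWRS})
\begin{equation}\label{enkbf}
\dd X_t^{(i)}=f(X_t^{(i)})\,\dd t+Q^{\frac12}\hat W_t^{(i)}\dd t+P_tG^TC^{-1}\Big(\dd Y_t-\tfrac12G\big(X_t^{(i)}+\bar x_t\big)\dd t\Big),
\end{equation}
in which the perturbations $\hat W^{(i)}$ stand in for the model noise.

The main theorem of Lange and Stannat \cite[Section 5]{LS} concerns $f(x)=Ax$ and three standard ESRF. With $\eta(t)$ the last grid point up to time $t$, it asserts that an initial mean-square error of order $h$ leads to
\begin{equation}\label{printed}
\EE\Big[\sup_{t\le T}\sum_{i=1}^M\big\|X_{\eta(t)}^{(i),a}-X_t^{(i)}\big\|^2\Big]\in O(h).
\end{equation}
Their proof first establishes the convergence of the covariances. It then expands the square root transformation through an integral representation, compares three discrete gains with their limits, and estimates moments of the ensemble and the stochastic integral of the gain error. Gain comparisons also underlie the related results in \cite{LSenkf} and the later work of Lange \cite{lange}, which treats stochastic perturbations and nonlinear observations up to stopping times.

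Our proof rests on a change of variables. In terms of $\xi=P^{-1}\bar x$, the update of the mean reads exactly
\[
\xi_k^a=\xi_k^f+G^TC^{-1}\Delta Y_k,
\]
and \eqref{enkbf} gives $\dd\xi_t=(\dots)\,\dd t+G^TC^{-1}\dd Y_t$. The observation term is the same in both and cancels in the difference. Thus there are no gains to compare and no stochastic integrals to estimate. One Gronwall estimate, applied path by path, controls the errors of the covariance, the mean and the members together.

The statement \eqref{printed} is not correct as it stands, and we prove it with two changes. Both are shown to be necessary in Section \ref{discussion}.
\begin{itemize}
\item A step function cannot follow Brownian fluctuations at this rate: for $G\neq0$ the left-hand side of \eqref{printed} has order $h\log(1/h)$. We obtain the rate $h$ when the supremum runs over the grid, when it stands outside the expectation, and when it runs over all of $[0,T]$ for an interpolated filter.
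\item For random initial ensembles, some condition on $P_0^a-P_0$ is needed. The proof in \cite{LS} uses $\|P_0^a-P_0\|\in O(h)$ through the covariance theorem of \cite[Section 3]{LS}. Our condition \eqref{extra} is weaker, and it holds automatically for deterministic initial ensembles.
\end{itemize}

The variable $\xi$ is that of the classical information filter \cite{AM}; for its use in ensemble algorithms see \cite{lunde}. Removing the stochastic integral from a filter by a transformation goes back to Clark \cite{clark}, and a pathwise treatment of ensemble filters by rough paths is given in \cite{coghi}. The logarithm is familiar from the uniform approximation of diffusions (cf.\ \cite{FN}, \cite{MG}). We are not aware of an earlier use of the information form for the present limit.

Sections \ref{perturb} and \ref{algos} set out the assumptions and the algorithms. Section \ref{limit} contains Theorem \ref{main}, its proof and the extension to nonlinear $f$. Section \ref{discussion} gives the counterexamples. No result of \cite{LS} is used.

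\subsection{Notation.}
We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\ell$ for the Lipschitz constant of $f$, and $q>0$ for the smallest eigenvalue of $Q$. Put $B:=G^TC^{-1}$, $\Theta:=BG$ and $\mathbf 1:=(1,\dots,1)^T$. An ensemble is a matrix $\X=[X^{(i)}]_{i=1}^M$. Let $\bar x$ and $\bar f$ be the averages of the $X^{(i)}$ and of the $f(X^{(i)})$, and set
\begin{gather*}
E:=\frac{[X^{(i)}-\bar x]_{i=1}^M}{\sqrt{M-1}},\qquad F:=\frac{[f(X^{(i)})-\bar f\,]_{i=1}^M}{\sqrt{M-1}},\\
P:=EE^T,\qquad S:=FE^T+EF^T+Q,\qquad \xi:=P^{-1}\bar x.
\end{gather*}
These quantities carry the indices of their ensemble. Note that $\bar x,\bar f,E,F$ are Lipschitz functions of $\X$. Moreover $\|F\|\le\ell\|E\|$, because replacing $\bar f$ by $f(\bar x)$ can only increase $\|F\|$.

Let $h=T/L$, $\nu(t):=\lfloor t/h\rfloor$ and $\eta(t):=h\nu(t)$. Both $a=O(b)$ and $\|a\|\lesssim b$ mean that $\|a\|\le cb$ almost surely for $h\le h_0$. The constants $c$ and $h_0$ are \emph{deterministic} and independent of $h$ and of time.

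\section{Deterministic model perturbations.}\label{perturb}
All algorithms below have the forecast step
\begin{equation}\label{forecast}
X_{t_k}^{(i),f}=X_{t_{k-1}}^{(i),a}+hf\big(X_{t_{k-1}}^{(i),a}\big)+hQ^{\frac12}\hat W_k^{(i),h}.
\end{equation}
Let $\X_k^f$ and $\X_k^a$ be the forecast and updated ensembles at time $t_k$. As in \cite{LS}, a continuous strong solution $\X_t$ of \eqref{enkbf} is taken as given. With
\[
\W_k^h:=\frac{Q^{\frac12}[\hat W_k^{(i),h}]_{i=1}^M}{\sqrt{M-1}},\qquad \W_t:=\frac{Q^{\frac12}[\hat W_t^{(i)}]_{i=1}^M}{\sqrt{M-1}},
\]
the three assumptions of \cite{LS} take the following form.

\begin{assumption}\label{A1}
For a constant $\kappa$ and $1\le k\le L$,
\[
\W_k^h\mathbf 1=0,\qquad E_{k-1}^a(\W_k^h)^T=\tfrac12Q,\qquad \|\W_k^h(\W_k^h)^T\|\le\kappa.
\]
\end{assumption}
\begin{assumption}\label{A2}
$\W_t$ is continuous in $t$, $\W_t\mathbf 1=0$, and $E_t\W_t^T=\frac12Q$.
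\end{assumption}
\begin{assumption}\label{A3}
$\|\W_{\nu(t)+1}^h-\W_t\|\lesssim h+\|\X_{\nu(t)}^a-\X_t\|$ for $t<T$.
\end{assumption}

The standard example is $\W=\frac12QP^{-1}E$ (see \cite{dWRS}). We impose these assumptions throughout, together with the hypotheses of \cite{LS} on the initial data:
\begin{equation}\label{init}
\|P_0^a\|\lesssim1,\qquad \EE\|\X_0\|^2<\infty,\qquad \EE\|\X_0^a-\X_0\|^2\lesssim h.
\end{equation}

\section{Algorithms.}\label{algos}
Each algorithm updates the mean by \eqref{kalman}, so it is determined by its rule for the deviations. In this section $E:=E_k^f$ and $P:=P_k^f$.

\medskip\noindent
{\bf Algorithm 1.} (Ensemble Adjustment/Transform Kalman Filter \cite{anderson}, \cite{bishop})
\begin{equation}\label{etkf}
E_k^a=\sqrt P\big(\Id+h\sqrt P\Theta\sqrt P\big)^{-\frac12}\sqrt P^{\,\dagger}E=E\big(\Id+hE^T\Theta E\big)^{-\frac12},
\end{equation}
where $\dagger$ denotes the pseudo inverse.

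\medskip\noindent
{\bf Algorithm 2.} (Whitaker, Hamill \cite{WH})
\begin{equation}\label{wh}
E_k^a=E-hPG^T\Gamma^{-1}\big(\Gamma+C^{\frac12}\big)^{-1}GE,\qquad \Gamma:=(C+hGPG^T)^{\frac12}.
\end{equation}

Both are designed so that $E_k^a\mathbf 1=0$ and $P_k^a$ satisfies \eqref{kalman}; Appendix \ref{appAlg} recalls the algebra. The next lemma contains all that we use about the update.

\begin{lemma}\label{update}
For both algorithms:
\begin{itemize}
\item[(i)] $\|E_k^a\|\le\|E\|$;
\item[(ii)] if $\|E\|\lesssim1$, then $E_k^a=E-\frac h2P\Theta E+O(h^2)$;
\item[(iii)] if $P$ and $P_k^a$ are invertible, then $\xi_k^a=\xi_k^f+B\Delta Y_k$.
\end{itemize}
\end{lemma}
\begin{proof}
On (i): $P-P_k^a=hPG^T\Gamma^{-2}GP$ is positive semidefinite. Take traces.

On (ii): the inverse and the square root are smooth on positive definite matrices, so the rightmost expressions for $E_k^a$ in \eqref{etkf} and \eqref{wh} are smooth in $(h,E)$ for $h\ge0$. At $h=0$ both have value $E$ and $h$-derivative $-\frac12P\Theta E$. Apply Taylor's theorem on a compact set.

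On (iii): the identity $K_k(C+hGPG^T)=PG^T$ rearranges to $K_kC=P_k^aG^T$, that is, $K_k=P_k^aB$. Hence
\[
\bar x_k^a=(\Id-hK_kG)P\xi_k^f+K_k\Delta Y_k=P_k^a\big(\xi_k^f+B\Delta Y_k\big).\qedhere
\]
\end{proof}

\section{Continuous time limit: ensemble members.}\label{limit}
We extend the filter between grid points by
\begin{equation}\label{interp}
\tilde X_t^{(i)}:=X_{\eta(t)}^{(i),a}+P_{\nu(t)}^aB\big(Y_t-Y_{\eta(t)}\big),
\end{equation}
so that $\tilde\X_{t_k}=\X_k^a$. Define the random numbers
\begin{align*}
\Lambda&:=1+\|\bar x_0^a\|+\sup_{t\le T}\|Y_t\|,\\
\rho&:=\|\X_0^a-\X_0\|+\Lambda\big(h+\|P_0^a-P_0\|\big)+\int_0^T\|Y_s-Y_{\eta(s)}\|\,\dd s.
\end{align*}
By \eqref{obs} and \eqref{init} we have $\EE\Lambda^2\lesssim1$.

\begin{theorem}\label{main}
Let $f(x)=Ax$, and let Assumptions \ref{A1}--\ref{A3} and \eqref{init} hold. Then both algorithms satisfy, almost surely,
\begin{equation}\label{pathwise}
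\sup_{t\le T}\|\tilde\X_t-\X_t\|\lesssim\rho.
\end{equation}
If in addition
\begin{equation}\label{extra}
\EE\big[\Lambda^2\|P_0^a-P_0\|^2\big]\lesssim h,
\end{equation}
then
\begin{gather}
\EE\Big[\max_{k\le L}\|\X_k^a-\X_{t_k}\|^2\Big]\le\EE\Big[\sup_{t\le T}\|\tilde\X_t-\X_t\|^2\Big]\lesssim h,\label{rate1}\\
\sup_{t\le T}\EE\|\X_{\nu(t)}^a-\X_t\|^2\lesssim h,\qquad \EE\Big[\sup_{t\le T}\|\X_{\nu(t)}^a-\X_t\|^2\Big]\lesssim h\log\frac1h.\label{rate2}
\end{gather}
\end{theorem}

Condition \eqref{extra} holds as soon as $\|P_0^a-P_0\|\lesssim\sqrt h$. This includes a common initial ensemble and, by \eqref{init}, all deterministic initial ensembles.

The next two subsections prove the theorem. The linearity of $f$ is used in one line only.

\subsection{Preliminaries.}
Splitting \eqref{enkbf} into mean and deviations, and using Assumption \ref{A2}, we get
\begin{equation}\label{split}
\begin{gathered}
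\dd\bar x_t=(\bar f_t-P_t\Theta\bar x_t)\,\dd t+P_tB\,\dd Y_t,\\
\dot E_t=F_t+\W_t-\tfrac12P_t\Theta E_t,\qquad \dot P_t=S_t-P_t\Theta P_t.
\end{gathered}
\end{equation}

\begin{lemma}\label{bounds}
The matrices $P_k^f$, $P_k^a$, $P_t$ are invertible, and they and their inverses are $O(1)$. Consequently, for each of these ensembles, $E,F,S=O(1)$ and $\|\bar f\|\lesssim1+\|\xi\|$.
\end{lemma}

The short proof is in Appendix \ref{appBounds}. We now describe an ensemble by coordinates $z$, with drift $v$ and forcing $y$:
\[
z:=\begin{pmatrix}\Lambda P\\ E\\ \xi\end{pmatrix},\qquad
v:=\begin{pmatrix}\Lambda(S-P\Theta P)\\ F+\W-\frac12P\Theta E\\ P^{-1}(\bar f-S\xi)\end{pmatrix},\qquad
y_t:=\begin{pmatrix}0\\0\\BY_t\end{pmatrix}.
\]
Here $z_t,v_t$ are formed from $(\X_t,\W_t)$, and $z_k^a,v_k^a$ from $(\X_k^a,\W_{k+1}^h)$. The weight $\Lambda$ is constant along each path. It is there because errors in $P$ get multiplied by $\xi$, which has size $\Lambda$. In these coordinates the ESRF is an Euler scheme:

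\begin{lemma}\label{euler}
We have $\xi_k^a=O(\Lambda)$, $v_k^a=O(\Lambda)$, and
\begin{align}
z_t&=z_0+\int_0^tv_s\,\dd s+y_t,\label{ode}\\
z_{k+1}^a&=z_k^a+hv_k^a+y_{t_{k+1}}-y_{t_k}+O(\Lambda h^2).\label{scheme}
\end{align}
\end{lemma}
\begin{proof}
On \eqref{ode}: the first two rows are contained in \eqref{split}. Since $P_t$ is adapted and continuously differentiable, the product rule gives the third:
\[
\dd\xi_t=P_t^{-1}\big(\dd\bar x_t-\dot P_t\xi_t\,\dd t\big)=P_t^{-1}(\bar f_t-S_t\xi_t)\,\dd t+B\,\dd Y_t.
\]

On \eqref{scheme}: symbols without indices refer to $(\X_k^a,\W_{k+1}^h)$. The forecast is $\bar x_{k+1}^f=P\xi+h\bar f$ and $E_{k+1}^f=E+h(F+\W)$, where $\W=O(1)$. Lemma \ref{update}(ii) therefore gives
\[
E_{k+1}^a=E+h\big(F+\W-\tfrac12P\Theta E\big)+O(h^2).
\]
Multiplying $E_{k+1}^f$ and $E_{k+1}^a$ by their transposes and using $E\W^T=\frac12Q$, we find
\[
P_{k+1}^f=P+hS+O(h^2),\qquad P_{k+1}^a=P+h(S-P\Theta P)+O(h^2).
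\]
This settles the first two rows. For the third,
\[
P_{k+1}^f\big(\xi_{k+1}^f-\xi\big)=\bar x_{k+1}^f-P_{k+1}^f\xi=h(\bar f-S\xi)+O(h^2\|\xi\|).
\]
As $(P_{k+1}^f)^{-1}=P^{-1}+O(h)$, Lemma \ref{update}(iii) yields
\begin{equation}\label{xi}
\xi_{k+1}^a=\xi+hP^{-1}(\bar f-S\xi)+B\Delta Y_{k+1}+O\big(h^2(1+\|\xi\|)\big).
\end{equation}
The increments of $Y$ telescope, so $\|\xi_k^a\|\lesssim\Lambda+h\sum_{j<k}\|\xi_j^a\|$. The discrete Gronwall lemma gives $\xi_k^a=O(\Lambda)$. Hence $v_k^a=O(\Lambda)$, and the remainder in \eqref{xi} is $O(\Lambda h^2)$.
\end{proof}

\subsection{The continuous time limit.}
\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the drift is Lipschitz.} Fix $s<T$. Plain symbols refer to $(\X_{\nu(s)}^a,\W^h_{\nu(s)+1})$, primed symbols to $(\X_s,\W_s)$, and $\delta$ denotes plain minus primed. From $\delta\bar x=(\delta P)\xi+P'\delta\xi$ and $\xi=O(\Lambda)$ we obtain
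\begin{equation}\label{back}
\|\delta\X\|\lesssim\|\delta E\|+\|\delta\bar x\|\lesssim\|\delta z\|.
\end{equation}
Hence $\delta\bar f$, $\delta F$ and $\delta S$ are $O(\|\delta z\|)$, and $\delta\W=O(h+\|\delta z\|)$ by Assumption \ref{A3}. The first row of $\delta v$ is $O(\Lambda\|\delta S\|+\Lambda\|\delta P\|)$, and the second is $O(h+\|\delta z\|)$. The third equals
\[
\delta(P^{-1})\,(\bar f-S\xi)+(P')^{-1}\big(\delta\bar f-(\delta S)\xi-S'\delta\xi\big),
\]
where $\delta(P^{-1})=-P^{-1}(\delta P)(P')^{-1}$ and $\bar f-S\xi=O(\Lambda)$. Since $\Lambda\|\delta P\|\le\|\delta z\|$, we conclude
\begin{equation}\label{lip}
\|\delta v\|\lesssim h+\|\delta z\|+\Lambda\|\delta S\|.
\end{equation}
For $f(x)=Ax$ we have $S=AP+PA^T+Q$, so the last term is $O(\|\delta z\|)$ as well.

\emph{Step 2: the observations cancel.} By \eqref{interp}, the ensemble $\tilde\X_t$ has coordinates $\tilde z_t=z_{\nu(t)}^a+y_t-y_{\eta(t)}$. Summing \eqref{scheme}, and using $v_k^a=O(\Lambda)$ on $[\eta(t),t]$, gives
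\[
\tilde z_t=z_0^a+\int_0^tv_{\nu(s)}^a\,\dd s+y_t+O(\Lambda h).
\]
Subtract \eqref{ode}. The term $y_t$ disappears, and Step 1 leaves
\begin{equation}\label{gronwall}
\|\tilde z_t-z_t\|\lesssim\|z_0^a-z_0\|+\Lambda h+\int_0^t\Big(\|\tilde z_s-z_s\|+\|Y_s-Y_{\eta(s)}\|\Big)\dd s.
\end{equation}
At time zero, $\delta\xi=\delta(P^{-1})\bar x_0^a+P_0^{-1}\delta\bar x$, so $\|z_0^a-z_0\|\lesssim\rho$. Gronwall's lemma now gives $\sup_{t\le T}\|\tilde z_t-z_t\|\lesssim\rho$. Since $\tilde\xi_t=O(\Lambda)$, estimate \eqref{back} also applies to the pair $\tilde\X_t,\X_t$. This proves \eqref{pathwise}.

\emph{Step 3: expectations.} By \eqref{obs} and the Cauchy-Schwarz inequality,
\begin{equation}\label{incr}
Y_t-Y_{\eta(t)}=C^{\frac12}(V_t-V_{\eta(t)})+r_t,\qquad
\EE\Big[\sup_{t\le T}\|r_t\|^2\Big]\le h\int_0^T\EE\|GX_s^{\rm ref}\|^2\dd s\lesssim h.
\end{equation}
Thus $\EE\|Y_t-Y_{\eta(t)}\|^2\lesssim h$. Together with \eqref{init} and \eqref{extra} this gives $\EE\rho^2\lesssim h$, and hence \eqref{rate1}. Finally, $\|\tilde\X_t-\X_{\nu(t)}^a\|\lesssim\|Y_t-Y_{\eta(t)}\|$. So \eqref{rate2} follows from \eqref{rate1}, \eqref{incr} and the classical estimate
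\begin{equation}\label{levy}
h\log\frac1h\lesssim\EE\Big[\sup_{t\le T}|\beta_t-\beta_{\eta(t)}|^2\Big]\lesssim h\log\frac1h
\end{equation}
for a scalar Brownian motion $\beta$ (see Appendix \ref{appLevy}).
\end{proof}

\subsection{Extension to Lipschitz-continuous model operators.}
For nonlinear $f$ only the constant in Gronwall's lemma changes. It becomes random, and we pay for this with exponential moments of the initial data. The nonlinear extension in \cite{LS} is stated without such a condition. We do not claim that ours is optimal, but Example \ref{counter} shows that \eqref{init} alone is not enough.

\begin{theorem}\label{nonlinear}
Let $f$ be Lipschitz-continuous, and let Assumptions \ref{A1}--\ref{A3} and \eqref{init} hold. Then, for a deterministic constant $c$,
\begin{equation}\label{pathwiseNL}
\sup_{t\le T}\|\tilde\X_t-\X_t\|\lesssim e^{c\Lambda}\rho.
\end{equation}
Suppose further that $(\X_0^a,\X_0,X_0^{\rm ref})$ is independent of $(W,V)$, and that $\Lambda_0:=1+\|\bar x_0^a\|+\|X_0^{\rm ref}\|$ satisfies
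\begin{equation}\label{expmom}
\EE\Big[e^{\lambda\Lambda_0}\big(h+\|\X_0^a-\X_0\|^2\big)\Big]\lesssim h\qquad\text{for each fixed }\lambda>0.
\end{equation}
Then \eqref{rate1} and \eqref{rate2} hold.
\end{theorem}

Condition \eqref{expmom} follows from \eqref{init} if $\Lambda_0\lesssim1$. It also holds if $\X_0^a=\X_0$ and $\Lambda_0$ has Gaussian tails.

\begin{proof}
Since $\delta S=O(\|\delta z\|)$, estimate \eqref{lip} gives \eqref{gronwall} with a factor $\Lambda$ in front of the integral. Gronwall's lemma yields \eqref{pathwiseNL}.

Put $N:=\sup_{t\le T}(\|W_t\|+\|V_t\|)$ and $I:=\int_0^T\|V_s-V_{\eta(s)}\|\,\dd s$. Then $N$ has all exponential moments and $\EE I^4\lesssim h^2$. By \eqref{signal} and Gronwall's lemma, $\sup_t\|X_t^{\rm ref}\|\lesssim\Lambda_0+N$, and hence $\Lambda\lesssim\Lambda_0+N$. As $\|P_0^a-P_0\|\lesssim\|\X_0^a-\X_0\|$, we get for some constant $c'$
\[
e^{c\Lambda}\rho\lesssim e^{c'\Lambda_0}e^{c'N}\big(h+\|\X_0^a-\X_0\|+I\big).
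\]
By independence, \eqref{expmom} and the Cauchy-Schwarz inequality, the right-hand side has second moment $O(h)$. This is \eqref{rate1}, and \eqref{rate2} follows as in Step 3.
\end{proof}

\section{Discussion.}\label{discussion}
We now justify the two differences between Theorem \ref{main} and \eqref{printed}. The first is the logarithm.

\begin{proposition}
Under the hypotheses of Theorem \ref{main}, including \eqref{extra}, and for $G\ne0$,
\[
\EE\Big[\sup_{t\le T}\|\X_{\nu(t)}^a-\X_t\|^2\Big]\gtrsim h\log\frac1h.
\]
\end{proposition}
\begin{proof}
Lemma \ref{bounds} gives $\|\tilde\X_t-\X_{\nu(t)}^a\|\gtrsim\|B(Y_t-Y_{\eta(t)})\|$. Some component of $BC^{\frac12}V$ is a nonzero multiple of a Brownian motion. By \eqref{incr} and \eqref{levy}, the $L^2$-norm of $\sup_t\|\tilde\X_t-\X_{\nu(t)}^a\|$ is therefore $\gtrsim\sqrt{h\log(1/h)}$. By \eqref{rate1}, that of $\sup_t\|\tilde\X_t-\X_t\|$ is $O(\sqrt h)$. The triangle inequality finishes the proof.
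\end{proof}

In \cite{LS} the logarithm is lost in the estimate of $\EE[\sup_t\|\X_t-\X_{\eta(t)}\|^2]$ displayed just before the main theorem. The second difference is condition \eqref{extra}. Without it, a rare error in the initial covariance can coincide with a large initial mean.

\begin{example}\label{counter}
Take $d=p=1$, $M=2$, $f=0$, $G=C=Q=1$ and $X_0^{\rm ref}=0$. Use $\W=E/(2P)$ in both filters. Let $\zeta$ be a standard exponential variable independent of $(W,V)$, so that $\Omega_h:=\{\zeta>\log(1/h)\}$ has probability $h$. Set
\[
\bar x_0^a=\bar x_0=\zeta,\qquad E_0=\tfrac1{\sqrt2}(1,-1),\qquad E_0^a=(1+1_{\Omega_h})E_0.
\]
Then \eqref{init} holds and $P_t\equiv1$. From $P_k^f\ge P_{k-1}^a+h$ and $1/P_k^a=1/P_k^f+h$ we get $P_k^a\ge\frac12$ for $h\le1$, by induction. The map $E\mapsto E/(2\|E\|^2)$ is bounded and Lipschitz on $\{\|E\|^2\ge\frac12\}$, so Assumptions \ref{A1}--\ref{A3} hold.

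The process $Y$ is centered and independent of $\zeta$, and $K_k=P_k^a$ is a function of $\zeta$. Hence on $\Omega_h$
\[
\EE\big[\bar x_L^a-\bar x_T\,\big|\,\zeta\big]=(\alpha_h-e^{-T})\zeta,\qquad \alpha_h:=\prod_{k=1}^L(1-hP_k^a).
\]
On this event the $P_k^a$ take deterministic values. Up to $O(h^2)$ per step, they follow the Euler scheme for $\dot\sigma=1-\sigma^2$, $\sigma_0=4$. Since $\sigma>1$, we have $\alpha_h\to\exp(-\int_0^T\sigma_t\,\dd t)<e^{-T}$. Jensen's inequality gives
\[
\EE|\bar x_L^a-\bar x_T|^2\gtrsim\EE\big[\zeta^21_{\Omega_h}\big]\ge h\log^2\frac1h.
\]
So all bounds in \eqref{rate1} and \eqref{rate2} fail already at the grid point $T$.
\end{example}

\section{Conclusion and Outlook.}
In information coordinates, an ESRF is an Euler scheme for the Ensemble Kalman-Bucy Filter which reproduces the observation term exactly. The proof uses the update only through Lemma \ref{update}. It therefore covers every square root filter that satisfies \eqref{kalman} and the expansion in Lemma \ref{update}(ii), which accounts for the universality of the limit observed in \cite{LS}.

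The method needs linear observations and invertible covariances, the latter being forced by Assumption \ref{A1}. Ensembles with $M\le d$ and nonlinear observations lie outside its scope. We also leave open the weakest moment condition under which the rate $h$ holds for nonlinear $f$.

\appendix
\section{Proof of the auxiliary results}
\subsection{Proof of Lemma \ref{bounds}.}\label{appBounds}
The upper bounds are trace estimates of the kind used in \cite{dWRS} and \cite{LS}.

\emph{Discrete time.} Assumption \ref{A1} gives $\|\W_k^h\|^2\le\sqrt d\,\kappa$. By \eqref{forecast} and Lemma \ref{update}(i),
\[
\|E_k^a\|\le\|E_k^f\|\le(1+h\ell)\|E_{k-1}^a\|+O(h),
\]
so $E_k^f,E_k^a=O(1)$. For a unit vector $u$, Assumption \ref{A1} also gives
\[
\tfrac q2\le u^TE_{k-1}^a(\W_k^h)^Tu\le\big(\kappa\,u^TP_{k-1}^au\big)^{\frac12}.
\]
Thus $P_{k-1}^a\ge\frac{q^2}{4\kappa}\Id$ for $1\le k\le L$. By \eqref{forecast} and Lemma \ref{update}(ii), $P_k^f$ and $P_k^a$ differ from $P_{k-1}^a$ by $O(h)$, so they are bounded below too.

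\emph{Continuous time.} By \eqref{init}, $P_0^a\to P_0$ almost surely along a sequence $h\to0$. Hence $P_0$ and $P_0^{-1}$ are $O(1)$. By \eqref{split},
\[
\tfrac{\dd}{\dd t}\tr P_t\le\tr S_t\le2\ell\tr P_t+\tr Q,
\]
so $P_t=O(1)$. Assumption \ref{A2} forces $E_t$ to have rank $d$. Thus $J:=P_t^{-1}$ exists, and $\dot J=\Theta-JS_tJ$. Since $\|JE_t\|^2=\tr J$,
\[
\tfrac{\dd}{\dd t}\tr J\le\tr\Theta+2\|J\|\,\|F_t\|\,\|JE_t\|-q\|J\|^2\le\tr\Theta+\tfrac1q\|F_t\|^2\tr J.
\]
As $F_t=O(1)$, it follows that $J=O(1)$.\qed

\subsection{The square root identities.}\label{appAlg}
These facts are known (cf.\ \cite{tippett}, \cite{WH}, \cite{LSmf}). For every polynomial $\varphi$,
\[
\sqrt P\,\varphi\big(\sqrt P\Theta\sqrt P\big)\sqrt P^{\,\dagger}E=\varphi(P\Theta)E=E\,\varphi(E^T\Theta E).
\]
Choosing $\varphi$ to agree with $(1+hx)^{-1/2}$ on the spectra of $\sqrt P\Theta\sqrt P$ and $E^T\Theta E$ shows that the two forms of \eqref{etkf} coincide. Both algorithms multiply $E$ from the left, so $E_k^a\mathbf 1=0$.

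For Algorithm 1, the Woodbury identity $(\Id+hE^T\Theta E)^{-1}=\Id-hE^TG^T\Gamma^{-2}GE$ gives the covariance in \eqref{kalman}. For Algorithm 2, put $D:=\Gamma^{-1}(\Gamma+C^{\frac12})^{-1}$. Then $P_k^a=P-hPG^THGP$ with
\[
H=D+D^T-D(\Gamma^2-C)D^T=D\big(\Gamma+C^{\frac12}\big)^2D^T=\Gamma^{-2},
\]
which is again \eqref{kalman}.\qed

\subsection{Proof of \eqref{levy}.}\label{appLevy}
By scaling, the supremum equals $h\max_{k\le L}m_k^2$, where the $m_k$ are independent copies of $m:=\sup_{t\le1}|\beta_t|$. The reflection principle gives $\EE e^{m^2/4}<\infty$. By Jensen's inequality, $\EE\max_km_k^2\le4\log(L\,\EE e^{m^2/4})$. Conversely,
\[
\mathbb P\Big[\max_km_k^2\le\log L\Big]\le\exp\Big(-L\,\mathbb P\big[\beta_1>\sqrt{\log L}\,\big]\Big)\longrightarrow0\qquad(L\to\infty),
\]
so $\EE\max_km_k^2\ge\frac12\log L$ for large $L$.\qed

\end{document}
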